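# A short proof that arithmetic groups have rational representation growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni proved that the representation zeta function of an arithmetic lattice with the congruence subgroup property has a rational abscissa of convergence. We give a short proof. We show that almost every Euler factor is comparable, uniformly in the prime, to an explicit series attached to the Lie algebra. The group and its Lie algebra obey the same Clifford recursion, so the two series can be compared without computing the recursion. The proof also gives a formula for the abscissa.

## 1. Introduction

Let $k$ be a number field, $\Sigma$ a finite set of places containing the archimedean ones, and $G\subset \mathrm{GL}_n$ a connected, simply connected, semisimple $k$-group. Put $\Gamma=G(k)\cap\mathrm{GL}_n(O_\Sigma)$. For a finite place $v$, with valuation ring $O_v$ and residue field $\mathbb F_v$ of order $q=q_v$ and characteristic $p$, put
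$$K_v=G(k_v)\cap \mathrm{GL}_n(O_v),\qquad \mathfrak g_v=\operatorname{Lie}(G)(k_v)\cap M_n(O_v).$$
The group $\Gamma$ has the *congruence subgroup property* (CSP) if $\widehat\Gamma\to\prod_{v\notin\Sigma}K_v$ has finite kernel.

For a group $\Delta$, let $\zeta_\Delta(s)=\sum_\rho(\dim\rho)^{-s}$. The sum is over the finite-dimensional irreducible complex representations, which are taken to be continuous or rational when $\Delta$ is profinite or algebraic. Let $\alpha(\Delta)$ be the infimum of the $s\ge0$ for which the series converges.

**Theorem A** (Avni [1]). *If $\Gamma$ has the CSP, then $\alpha(\Gamma)$ is rational.*

### Previous work

Larsen and Lubotzky [15] factored $\zeta_\Gamma$, up to finite index, as an Euler product. Jaikin-Zapirain [13] proved rationality results for the individual factors. The difficulty in Theorem A is to control the factors uniformly in $v$.

We know of two treatments of this problem. Avni [1] organises the Clifford theory of $K_v$ into decomposition trees and shows that these form a definable family. He uses quantifier elimination for valued fields, point counting over pseudofinite fields, the theorems of Nori and Larsen–Pink, and Schur multipliers. Avni, Klopsch, Onn and Voll [3] approximate the factors by integrals of quantifier-free definable functions. They deduce that, for absolutely almost simple $G$, the abscissa depends only on the root system. They leave open whether more elementary functions, such as polynomials, would suffice [3, §1.2].

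### What is new

Let $\mathfrak a$ be a profinite Lie ring with Pontryagin dual $\widehat{\mathfrak a}$. For $\lambda\in\widehat{\mathfrak a}$, let $\mathfrak a_\lambda$ be the radical of the alternating pairing $(x,y)\mapsto\lambda([x,y])$. Put
$$d(\lambda)=[\mathfrak a:\mathfrak a_\lambda]^{1/2},\qquad \xi_{\mathfrak a}(s)=\sum_{\lambda\in\widehat{\mathfrak a}}d(\lambda)^{-s-2}.$$

**Theorem B.** *Let $G$ be absolutely almost simple. There is a finite set of places outside which, for every $s\ge0$,*
$$\zeta_{K_v}(s)-1\ \asymp\ \xi_{\mathfrak g_v}(s)-1 .$$

Here $f\asymp g$ means $C^{-1}g\le f\le Cg$, with $C$ depending on $G$ and $s$ but not on $v$. Both sides may be infinite.

The right side is a $p$-adic integral built from the minors of one matrix of linear forms. A single resolution of singularities then gives Theorem A, the formula (9) for the abscissa, and the invariance theorem of [3].

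The proof needs no definable sets, quantifier elimination, Nori or Larsen–Pink theory, Schur multipliers, or local rationality theorem. No result of [1] or [3] is used. One ultraproduct serves as a compactness device, so that the structure theory of algebraic groups can be applied in characteristic zero. The standard results we use are stated where they are needed.

Several ideas are borrowed. Passing alternately to inertia groups and to larger normal pro-$p$ subgroups comes from [1]; Hadas [10] uses a related reduction over finite fields. The count in §2 is in the spirit of [3, §3]. The projection in Lemma 4 is Richardson's device [18]. Section 5 follows Denef [5] and du Sautoy–Grunewald [7].

Until §6, $G$ is absolutely almost simple, of dimension $m$ and rank $r$. We fix $s\ge0$ and write $t=s+2$.

## 2. Finite reductive groups

**Lemma 1.** *Fix a root datum. Let $R$ be a connected reductive group over $\mathbb F_q$ with this absolute root datum, in sufficiently large characteristic, and let $\mathfrak r=\operatorname{Lie}(R)(\mathbb F_q)$. Then*
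$$\zeta_{R(\mathbb F_q)}(s)\asymp\xi_{\mathfrak r}(s).$$
*If $R$ is absolutely almost simple and simply connected, then also $\zeta_{R(\mathbb F_q)}(s)-1\asymp\xi_{\mathfrak r}(s)-1$. The constants depend only on $s$ and the root datum.*

*Proof.* Let $R^*$ be the dual group. For $x$ in $R^*(\mathbb F_q)$ or in $\mathfrak r$, let $2\delta(x)$ be the dimension of its geometric conjugacy class.

Lusztig's Jordan decomposition [6, 13.23–13.24] partitions the irreducible characters of $R(\mathbb F_q)$ into series indexed by the semisimple classes $(x)$ of $R^*(\mathbb F_q)$. The degrees in the series of $x$ are $[R^*(\mathbb F_q):C]_{p'}\,\rho(1)$, where $C$ is the centraliser of $x$ and $\rho$ runs over its unipotent characters. There are boundedly many $\rho$, one of them is trivial, and $[R^*(\mathbb F_q):C]_{p'}\asymp q^{\delta(x)}$. So this series contributes $\asymp q^{-s\delta(x)}$ to $\zeta$.

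Identify $\widehat{\mathfrak r}$ with $\mathfrak r$ by a nondegenerate invariant form. The radical of $y\in\mathfrak r$ is then its centraliser in $\mathfrak r$. In large characteristic, centralisers in $R$ are smooth with boundedly many components, and a reductive Lie algebra of bounded rank has boundedly many nilpotent orbits [14]. Hence $d(y)=q^{\delta(y)}$, and the $R(\mathbb F_q)$-orbit of $y$ has $\asymp d(y)^2$ elements. This orbit therefore contributes $\asymp q^{-s\delta(y)}$ to $\xi$. Boundedly many orbits have semisimple part in a given class $(x)$, and they satisfy $\delta(y)\ge\delta(x)$.

Thus each side is $\asymp\sum_{(x)}q^{-s\delta(x)}$, summed over the semisimple classes of $R^*(\mathbb F_q)$ or of $\mathfrak r$ respectively.

Let $T$ run over the boundedly many rational classes of maximal tori of $R$, with dual tori $T^*$ and root systems $\Phi_T$. We label the roots of $T^*$ by $\Phi_T$, via coroots. Every semisimple class meets some $T^*(\mathbb F_q)$, respectively some $\operatorname{Lie}(T)(\mathbb F_q)$, and meets each in boundedly many points. If $\Phi_x$ is the set of roots that kill such a point $x$, then $2\delta(x)=|\Phi_T\setminus\Phi_x|$. Therefore
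$$q^{-s\delta(x)}\asymp\sum_{\Psi\subset\Phi_x}q^{-s|\Phi_T\setminus\Psi|/2},$$
where $\Psi$ runs over Frobenius-stable subsets. In both settings a given $\Psi$ kills $\asymp q^{\dim T-\operatorname{rk}\Psi}$ points. So both $\zeta$ and $\xi$ are comparable to
$$\sum_T\sum_{\Psi}q^{\dim T-\operatorname{rk}\Psi-s|\Phi_T\setminus\Psi|/2}.\tag{1}$$

For the last assertion, call $x$ isolated if $\Phi_x$ has rank $\dim T$. Each torus has boundedly many isolated points. So, on both sides, the contribution of the other classes is comparable to the part $\Xi$ of (1) with $\operatorname{rk}\Psi<\dim T$. The isolated classes account for the term $1$ and for boundedly many further characters or nilpotent orbits.

Let $h^\vee$ be the dual Coxeter number. The least degree of a nontrivial irreducible character is $\asymp q^{h^\vee-1}$, by the tables in [16, 19]. The least value of $\delta$ on nonzero nilpotent elements is $h^\vee-1$, attained at a rational highest root vector [20]. Hence $\zeta-1$ and $\xi-1$ are both $\asymp\Xi+q^{-s(h^\vee-1)}$. ∎

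## 3. Clifford theory for groups and for Lie rings

Call $v$ *good* if the following hold:

- $p$ is a uniformiser of $O_v$, and $p>\max(2n,\,m[k:\mathbb Q])$;
- the closure of $G$ in $\mathrm{GL}_{n,O_v}$ is a semisimple group scheme, and Lemma 1 applies to its special fibre;
- the form $\operatorname{tr}(xy)$ is perfect on $\mathfrak g_v$.

All but finitely many places are good. Fix a good place and write $O,K,\mathfrak g$ for $O_v,K_v,\mathfrak g_v$. A bar denotes reduction modulo $p$, and $K^1$ is the kernel of the surjection $K\to G(\mathbb F_v)$.

If $y\in M_n(O)$ has nilpotent reduction, then $y^j/j!$ tends to $0$ and is divisible by $p$ for $j\ge n$. Also, $\exp(xy)$ is a convergent power series in $x\in\mathbb Z_p$, so it lies in $G$ for all $x$ if and only if $y\in\mathfrak g$. Thus $\exp$ and $\log$ are inverse bijections between the elements of $\mathfrak g$ with nilpotent reduction and the elements of $K$ with unipotent reduction. Modulo $p$, they are given by their terms of degree less than $n$. In particular $\log K^1=p\mathfrak g$.

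Let $V$ be a pro-$p$ group with $K^1\le V\le K$. It is torsion-free of dimension less than $p$, so the **orbit method** applies ([8, 9], following Howe [11]; see also [2] and [4, Theorem 5.9]). It says the following. The set $\mathfrak v=\log V$ is a Lie ring. The $V$-orbit of $\mu\in\widehat{\mathfrak v}$ has $d(\mu)^2$ elements. The orbits correspond bijectively to the irreducible characters of $V$, by
$$\chi_\mu(g)=d(\mu)\int_V\mu(\log hgh^{-1})\,dh,\tag{2}$$
where $dh$ is the Haar probability measure.

For a character $\rho$ of a profinite group, put
$$\operatorname{av}(\rho)=\sum_{\chi\text{ irreducible}}\frac{\langle\rho,\chi\rangle\chi(1)}{\rho(1)}\;\chi(1)^{-t}.$$
This is a weighted average of the numbers $\chi(1)^{-t}$, and it is linear in $\rho/\rho(1)$. Given $\mu\in\widehat{\mathfrak v}$, a group $V\le S\le K$ and a Lie ring $\mathfrak v\subset\mathfrak s\subset\mathfrak g$, define
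$$Z(S,\mu)=\operatorname{av}\big(\operatorname{Ind}_V^S\chi_\mu\big),\qquad Z(\mathfrak s,\mu)=\frac1{[\mathfrak s:\mathfrak v]}\sum_{\lambda\in\widehat{\mathfrak s},\ \lambda|_{\mathfrak v}=\mu}d(\lambda)^{-t}.$$

Taking $V=K^1$ and summing over the nontrivial $\mu\in\widehat{p\mathfrak g}$ gives
$$\begin{aligned}\zeta_K(s)&=\zeta_{G(\mathbb F_v)}(s)+|G(\mathbb F_v)|\sum_{\mu\ne1}Z(K,\mu),\\ \xi_{\mathfrak g}(s)&=\xi_{\bar{\mathfrak g}}(s)+q^m\sum_{\mu\neq1}Z(\mathfrak g,\mu).\end{aligned}\tag{3}$$
The second identity is immediate. The first holds because each irreducible character $\tau$ of $K^1$ equals $\chi_\mu$ for exactly $\tau(1)^2$ values of $\mu$, and $\sum_\tau\tau(1)\langle\chi|_{K^1},\tau\rangle=\chi(1)$.

The two averages $Z$ obey the same rules.

**Lemma 2.**

(a) *Let $V\le V'\le S$, with $V'$ pro-$p$ and $\log V'\subset\mathfrak s$. Then $Z(S,\mu)$ is the average of $Z(S,\mu')$ over the extensions $\mu'$ of $\mu$ to $\log V'$. The same holds with $\mathfrak s$ in place of $S$.*

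(b) *For a group $V\le S'\le S$ and a Lie ring $\mathfrak v\subset\mathfrak s'\subset\mathfrak s$,*
$$1\le\frac{Z(S',\mu)}{Z(S,\mu)}\le[S:S']^t,\qquad 1\le\frac{Z(\mathfrak s',\mu)}{Z(\mathfrak s,\mu)}\le[\mathfrak s:\mathfrak s']^t.$$

(c) *Let $V$ be normal in $S$ and let $\mathfrak v$ be an ideal of $\mathfrak s$. Let $S_\mu$ be the stabiliser of $\mu$, and let $\mathfrak s_\mu=\{y\in\mathfrak s:\mu([y,\mathfrak v])=1\}$. For $S'=S_\mu V$ and $\mathfrak s'=\mathfrak s_\mu+\mathfrak v$, the upper bounds in* (b) *are equalities.*

*Proof.* (a) For $\mathfrak s$ this is clear. Let $\dot\mu$ be the function on $S$ that equals $\mu\circ\log$ on $V$ and vanishes elsewhere. By (2), the character $\operatorname{Ind}_V^S\chi_\mu$, divided by its degree, is the average of the $S$-conjugates of $\dot\mu$. By orthogonality, $\dot\mu$ is the average of the $\dot\mu'$. Now use the linearity of $\operatorname{av}$.

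(b), (c) Let $\chi'$ be an irreducible constituent of $\operatorname{Ind}_V^{S'}\chi_\mu$. Every constituent of $\operatorname{Ind}_{S'}^S\chi'$ has degree between $\chi'(1)$ and $[S:S']\chi'(1)$. In (c), $S'$ is the inertia group of $\chi_\mu$, so $\operatorname{Ind}_{S'}^S\chi'$ is irreducible by the Clifford correspondence [12, 6.11]. This proves the statements about groups.

For Lie rings it suffices to show that every $\lambda\in\widehat{\mathfrak s}$ satisfies
$$d(\lambda|_{\mathfrak s'})\le d(\lambda)\le[\mathfrak s:\mathfrak s']\,d(\lambda|_{\mathfrak s'}),\tag{4}$$
with equality on the right in case (c) when $\lambda$ extends $\mu$. The pairing of $\lambda$ is nondegenerate on the finite group $Q=\mathfrak s/\mathfrak s_\lambda$. The image $Q'$ of $\mathfrak s'$ has index $i\le[\mathfrak s:\mathfrak s']$. We have $|Q'^\perp|=i$ and
$$d(\lambda)^2=i\,|Q'\cap Q'^\perp|\;d(\lambda|_{\mathfrak s'})^2,$$
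which gives (4). In case (c), $\mathfrak s_\lambda\subset\mathfrak s'^\perp\subset\mathfrak v^\perp=\mathfrak s_\mu\subset\mathfrak s'$. Hence $i=[\mathfrak s:\mathfrak s']$ and $Q'^\perp\subset Q'$. ∎

The next lemma describes the situation in which the recursion stops.

**Lemma 3.** *In the setting of Lemma 2(c), suppose that $S=S_\mu V$, and that $\mathfrak s=\mathfrak s_\lambda+\mathfrak v$ for some extension $\lambda\in\widehat{\mathfrak s}$ of $\mu$. Suppose also that $\log P\subset\mathfrak s$ for a Sylow pro-$p$ subgroup $P$ of $S$. Then*
$$Z(S,\mu)=d(\mu)^{-t}\,\frac{\zeta_{S/V}(s)}{[S:V]},\qquad Z(\mathfrak s,\mu)=d(\mu)^{-t}\,\frac{\xi_{\mathfrak s/\mathfrak v}(s)}{[\mathfrak s:\mathfrak v]}.$$

*Proof.* The extensions of $\mu$ are the products $\lambda\eta$ with $\eta\in\widehat{\mathfrak s/\mathfrak v}$. For $y,y'\in\mathfrak s_\lambda$ and $w,w'\in\mathfrak v$,
$$(\lambda\eta)([y+w,y'+w'])=\eta([y,y'])\,\mu([w,w']).$$
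Pulling a pairing back along a surjection does not change the index of its radical. Applying this to $\mathfrak s_\lambda\oplus\mathfrak v\to\mathfrak s$ and $\mathfrak s_\lambda\to\mathfrak s/\mathfrak v$ gives $d(\lambda\eta)=d(\eta)d(\mu)$. This proves the second formula.

In particular $d(\lambda)=d(\mu)$. By (4), the restriction $\mu'=\lambda|_{\log P}$ also has $d(\mu')=d(\mu)$. The proof of Lemma 2(a), with $S=V'=P$, shows that $\chi_{\mu'}$ occurs in $\operatorname{Ind}_V^P\chi_\mu$. Since the degrees agree, $\chi_{\mu'}$ extends $\chi_\mu$ to $P$.

An invariant irreducible character of a normal $p$-subgroup extends whenever the quotient has order prime to $p$ [12, 8.16]. So the $S$-invariant character $\chi_\mu$ extends over every Sylow subgroup of $S/V$. It therefore extends to a character $\tilde\chi$ of $S$ [12, 11.31]. By Gallagher's theorem [12, 6.17],
$$\operatorname{Ind}_V^S\chi_\mu=\sum_{\theta\in\operatorname{Irr}(S/V)}\theta(1)\,\tilde\chi\theta,$$
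and each $\tilde\chi\theta$ is irreducible. This proves the first formula. ∎

## 4. Proof of Theorem B

To use Lemma 2(c), we need the two stabilisers to come from one algebraic group, however deep the character $\mu$ is. The following lemma shows that they are cut out by the same linear equations.

For $X\in\mathfrak g\otimes_O k_v$, let
$$\mathcal A=\{a\in M_n(O):[a,X]\in M_n(O)\}.$$
With $\epsilon^2=0$, define
$$\phi:\mathcal A\to M_n(\mathbb F_v[\epsilon]),\qquad \phi(a)=\bar a+\epsilon\,\overline{[a,X]}.$$
By the Leibniz rule, $\mathcal A$ is an $O$-algebra and $\phi$ is a homomorphism. So $B_v=\phi(\mathcal A)$ is a unital $\mathbb F_v$-subalgebra.

**Lemma 4.** *We have*
$$\phi(\mathcal A\cap\mathfrak g)=B_v\cap(\bar{\mathfrak g}+\epsilon\bar{\mathfrak g}),\qquad\phi(\mathcal A\cap K)=B_v\cap(1+\epsilon\bar{\mathfrak g})\,G(\mathbb F_v).$$

*Proof.* The inclusions $\subset$ are clear, since $[g,X]=(gXg^{-1}-X)g$.

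Let $\pi:M_n(O)\to\mathfrak g$ be the orthogonal projection for the trace form, extended $k_v$-linearly. It commutes with $\operatorname{ad}X$. If $\phi(a)\in\bar{\mathfrak g}+\epsilon\bar{\mathfrak g}$, then $\pi(a)\in\mathcal A\cap\mathfrak g$ and $\phi(\pi(a))=\phi(a)$. This proves the first equality.

Now let $\phi(a)=(1+\epsilon c)\bar a$, with $c\in\bar{\mathfrak g}$ and $\bar a\in G(\mathbb F_v)$. Modulo $p$, the map $g\mapsto\pi(ag^{-1}-1)$ from $G$ to its Lie algebra vanishes at $\bar a$ and has invertible differential there. By Hensel's lemma, we can write
$$a=(1+y)g,\qquad g\in K,\quad y\in pM_n(O),\quad\pi(y)=0.$$
Put $u=gXg^{-1}-X\in\mathfrak g\otimes_O k_v$. Then $[a,X]g^{-1}=[y,X]+(1+y)u$. Applying $\pi$ gives
$$\pi([a,X]g^{-1})=u+\pi(yu).$$
The left side is integral and reduces to $c$. In the maximum norm, $\|\pi(yu)\|\le|p|\,\|u\|$. Hence $u$ is integral and $\bar u=c$. This says that $g\in\mathcal A$ and $\phi(g)=\phi(a)$. ∎

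Since $|G(\mathbb F_v)|\asymp q^m$, Theorem B follows from (3), Lemma 1 and the next proposition.

**Proposition 5.** *$Z(K_v,\mu)\asymp Z(\mathfrak g_v,\mu)$, uniformly in the good place $v$ and in $\mu\in\widehat{p\mathfrak g_v}$.*

*Proof.* We have $Z(K^1,\mu)=d(\mu)^{-t}=Z(p\mathfrak g,\mu)$. So Lemma 2(b) bounds the ratio above and below for each single $v$. If the proposition fails, there are therefore infinitely many places $v$, with characters $\mu_v$, along which
$$\left|\log\frac{Z(K_v,\mu_v)}{Z(\mathfrak g_v,\mu_v)}\right|\longrightarrow\infty.\tag{5}$$
Choose a nonprincipal ultrafilter on this set of places. "For most $v$" will mean "for all $v$ in some member of the ultrafilter". The ultraproduct $F$ of the fields $\mathbb F_v$ has characteristic zero and contains $k$. An inclusion between two ultraproducts of sets holds if and only if it holds for most $v$.

An algebraic subgroup $H\subset G_F$ is defined by finitely many polynomials. Representing their coefficients by sequences gives subgroups $H_v\subset G_{\mathbb F_v}$ for most $v$. These are fibres of one model of $H$ over a finitely generated subring of $F$. By spreading out, smoothness, dimension, connectedness, unipotence, reductivity, root data and exact sequences pass to most $v$. The group $H(F)$ is the ultraproduct of the $H_v(\mathbb F_v)$, and $\mathfrak h=\operatorname{Lie}H$ is the ultraproduct of the $\mathfrak h_v=\operatorname{Lie}H_v$. By the Lang–Weil estimate,
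$$|H_v(\mathbb F_v)|\asymp q^{\dim H}=|\mathfrak h_v|\quad\text{for most }v,\tag{6}$$
with constants depending on $H$.

Let $U$ be a normal unipotent subgroup of $H$, with Lie algebra $\mathfrak u$. Let $S,V\le K_v$ be the preimages of $H_v(\mathbb F_v)$ and $U_v(\mathbb F_v)$. Let $\mathfrak s,\mathfrak v\subset\mathfrak g_v$ be the preimages of $\mathfrak h_v$ and $\mathfrak u_v$. In characteristic zero, $\log U(F)=\mathfrak u$, and the logarithm of every unipotent element of $H(F)$ lies in $\mathfrak h$. So, for most $v$, we have $\mathfrak v=\log V$, and $\log P\subset\mathfrak s$ for every pro-$p$ subgroup $P\le S$.

**Claim.** *For each such pair $(H,U)$ and each family of characters $\mu=\mu_v\in\widehat{\mathfrak v}$, there is a constant $C$ with $C^{-1}\le Z(S,\mu)/Z(\mathfrak s,\mu)\le C$ for most $v$.*

The case $(H,U)=(G_F,1)$ contradicts (5). We prove the Claim by induction on $\dim H$.

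*Step 1: reductions.* The index $[H(F):H^\circ(F)]$ is finite, so by Lemma 2(b) we may assume that $H$ is connected. A ratio of two averages lies between the least and the greatest ratio of corresponding terms. So by Lemma 2(a) we may replace $U$ by the unipotent radical of $H$, and each $\mu$ by an extension $\mu'$ that maximises $|\log(Z(S,\mu')/Z(\mathfrak s,\mu'))|$. Now $R=H/U$ is connected and reductive.

*Step 2: the two stabilisers come from one algebraic group.* Let $\psi$ be an additive character of $k_v$ that is trivial on $pO_v$ but not on $O_v$. Every character of $\mathfrak g_v$ has the form $\lambda_X(y)=\psi(\operatorname{tr}Xy)$ with $X\in\mathfrak g_v\otimes k_v$. Since $\mathfrak v$ is an $O_v$-module containing $p\mathfrak g_v$,
$$\lambda_{X'}|_{\mathfrak v}=1\iff X'\in\mathfrak g_v\ \text{ and }\ \overline{X'}\in\mathfrak u_v^\perp .$$
Here $\perp$ is taken in the Lie algebra of $G$, for the trace form.

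For each $v$, choose $X$ so that $\lambda_X$ extends $\mu$. An element $g\in S$ lies in $S_\mu$ exactly when $X'=[g,X]g^{-1}$ satisfies the displayed condition. An element $y\in\mathfrak s$ lies in $\mathfrak s_\mu$ exactly when $X'=[y,X]$ does. So Lemma 4 gives
$$\phi(S_\mu)=B_v\cap(1+\epsilon\mathfrak u_v^\perp)H_v(\mathbb F_v),\qquad\phi(\mathfrak s_\mu)=B_v\cap(\mathfrak h_v+\epsilon\mathfrak u_v^\perp).\tag{7}$$

The ultraproduct $B$ of the $B_v$ is an $F$-subalgebra of $M_n(F[\epsilon])$. Consider the intersection of algebraic $F$-groups
$$L=B^\times\cap(1+\epsilon\mathfrak u^\perp)H .$$
Its Lie algebra is $B\cap(\mathfrak h+\epsilon\mathfrak u^\perp)$. Thus $L(F)$ and $\operatorname{Lie}L$ are the ultraproducts of the two sets in (7).

Setting $\epsilon=0$ gives a homomorphism $L\to H\to R$ with unipotent kernel. Write its image as $H'/U$. In characteristic zero, $L\to H'/U$ is onto on Lie algebras. It is also onto on $F$-points, because unipotent groups have trivial first Galois cohomology. Hence, for most $v$, the group and the Lie ring attached to $H'$ are
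$$S'=S_\mu V,\qquad\mathfrak s'=\mathfrak s_\mu+\mathfrak v .$$

*Step 3: the case $H'\ne H$.* Then $\dim H'<\dim H$. By Lemma 2(c),
$$\frac{Z(S,\mu)}{Z(\mathfrak s,\mu)}=\left(\frac{[\mathfrak s:\mathfrak s']}{[S:S']}\right)^{t}\frac{Z(S',\mu)}{Z(\mathfrak s',\mu)}.$$
For most $v$, the first factor is bounded above and below by (6), and the second by the Claim for $(H',U)$.

*Step 4: the case $H'=H$.* Then $S=S_\mu V$. By the Levi decomposition in characteristic zero [17], $L$ has a reductive $F$-subgroup $M$ that maps isomorphically onto $R$. Let $(1+\epsilon c)h\in M$ act on $\mathfrak u^\perp$ by the affine map $z\mapsto hzh^{-1}+c$. By complete reducibility, $M$ has a fixed point $z\in\mathfrak u^\perp$. Differentiating gives
$$[y,z]+c=0\qquad\text{for all }y+\epsilon c\in\operatorname{Lie}M .$$

Represent $z$ by elements $z_v\in\mathfrak u_v^\perp$, and lift these to $\tilde z_v\in\mathfrak g_v$. Then $\lambda=\lambda_{X+\tilde z_v}|_{\mathfrak s}$ extends $\mu$. Since $\operatorname{Lie}M$ maps onto $\mathfrak h/\mathfrak u$, (7) shows that, for most $v$, every coset in $\mathfrak s/\mathfrak v$ contains an element $y$ with $[y,X+\tilde z_v]\in p\mathfrak g_v$. Such an element lies in $\mathfrak s_\lambda$. Therefore $\mathfrak s=\mathfrak s_\lambda+\mathfrak v$, and Lemma 3 applies.

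For most $v$ we have $S/V=R_v(\mathbb F_v)$ and $\mathfrak s/\mathfrak v=\operatorname{Lie}R_v$. The two expressions in Lemma 3 are then comparable, by Lemma 1 and (6). This proves the Claim and the proposition. ∎

## 5. The Lie series

Choose a $k$-basis $f_1,\dots,f_m$ of $\operatorname{Lie}G$ with integral matrix entries and integral structure constants. Its $O_v$-span $\Lambda_v$ is an open subring of $\mathfrak g_v$, equal to $\mathfrak g_v$ for almost all $v$.

For $x\in(\operatorname{Lie}G)^*$, consider the matrix of linear forms $\mathcal C(x)=\big(x([f_i,f_j])\big)$. Its generic rank is $m-r$. For $0\le j\le m-r$, let $I_j$ be the ideal sheaf on $\mathbb P=\mathbb P^{m-1}_k$ generated by its $j\times j$ minors. Both $I_0$ and $I_1$ are the unit ideal, the latter because $\operatorname{Lie}G$ is perfect.

Let $\varpi$ be a uniformiser of $O_v$. The nontrivial characters $\lambda$ of $\Lambda_v$ correspond to pairs $(\ell,x)$, where $\ell\ge1$ and $x\in O_v^m$ is a primitive vector taken modulo $\varpi^\ell$. The number $d(\lambda)^2$ is the size of the image of $\mathcal C(x)$ on $(O_v/\varpi^\ell)^m$. By the theory of elementary divisors, it equals $\max_j q^{j\ell-o_j(x)}$, where $o_j(x)$ is the least valuation of a $j\times j$ minor. So, with the invariant probability measure on $\mathbb P(k_v)$,
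$$\xi_{\Lambda_v}(s)-1=(1-q^{-m})\sum_{\ell\ge1}q^{m\ell}\int_{\mathbb P(k_v)}q^{-\frac t2\max_j(j\ell-o_j(x))}\,dx.\tag{8}$$

By Hironaka's theorem, there are a smooth projective $k$-variety $Y$, a birational morphism $\sigma:Y\to\mathbb P$, and smooth divisors $E_1,\dots,E_c$ with simple normal crossings, such that:

- $\sigma$ is an open immersion outside $\bigcup E_i$;
- each $I_j$ pulls back to the ideal of a divisor $\sum_iN_{ij}E_i$;
- the Jacobian of $\sigma$ has divisor $\sum_i(\nu_i-1)E_i$, with $\nu_i\ge1$.

We do not require the $E_i$ to be irreducible. Put $E_J=\bigcap_{i\in J}E_i$, with $E_\emptyset=Y$. Let $D$ be the set of $(\ell,e)\in\mathbb Z_{\ge1}\times\mathbb Z_{\ge0}^c$ for which the variety $E_{\operatorname{supp}e}$ is nonempty. Define
$$a(\ell,e)=m\ell-\sum_i\nu_ie_i,\qquad b(\ell,e)=\frac12\max_j\Big(j\ell-\sum_iN_{ij}e_i\Big)\ \ge\ \frac\ell2,$$
and
$$\beta=\sup_{w\in D}\frac{a(w)+1}{b(w)}-2.\tag{9}$$

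**Proposition 6.** *The number $\beta$ is rational. For $s>\beta$, the sum $\sum_v(\xi_{\Lambda_v}(s)-1)$ over all finite places converges. For $0\le s<\beta$ it diverges, even after finitely many places are omitted.*

*Proof.* We compare (8) with
$$\Theta(q)=\sum_{w\in D}q^{a(w)-tb(w)}.$$

For almost all $v$, the resolution has good reduction [5, §§2–3]. Consider a point of $Y(\mathbb F_v)$ that lies on $E_i$ exactly for $i\in J$. Its residue disc in $Y(k_v)$ has coordinates identifying it with $(\varpi O_v)^{m-1}$, in which these $E_i$ are coordinate hyperplanes. Consider the subset where the corresponding coordinates have valuations $e_i\ge1$. On it $o_j\circ\sigma=\sum_{i\in J} N_{ij}e_i$. By the change of variables formula, its image in $\mathbb P(k_v)$ has measure
$$\asymp q^{-(m-1-|J|)-\sum_{i\in J}\nu_ie_i}.$$

There are no such points of $Y(\mathbb F_v)$ if $E_J$ is empty. Otherwise there are $O(q^{m-1-|J|})$ of them, by Lang–Weil. Let $k'/k$ be a finite Galois extension over which all geometric components of all the $E_J$ are defined. For almost all $v$ that split completely in $k'$, the count is $\asymp q^{m-1-|J|}$. Hence
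$$\xi_{\Lambda_v}(s)-1=O(\Theta(q))\ \text{ for almost all }v,\qquad \xi_{\Lambda_v}(s)-1\asymp\Theta(q)\ \text{ for almost all split }v.$$

At each remaining place, the compact manifold $Y(k_v)$ is covered by finitely many coordinate polydiscs of the same kind. On each, $o_j\circ\sigma$ and the valuation of the Jacobian are given by the same linear forms in the $e_i$, up to a bounded error. So $\xi_{\Lambda_v}(s)$ is finite whenever $\Theta(q)$ is.

It remains to study $\Theta$. Fix the support of $e$ and an index $j$ attaining the maximum in $b$. The corresponding part of $D$ is the set of lattice points of a rational polyhedron. So, by Gordan's lemma, $D$ is a finite union, not necessarily disjoint, of sets
$$w+\mathbb Z_{\ge0}u_1+\dots+\mathbb Z_{\ge0}u_l,\qquad 0\ne u_i\in\mathbb Z_{\ge0}^{1+c},$$
where $b$ is linear on the cone spanned by $w$ and the $u_i$. If $b(u_i)=0$, then the $\ell$-coordinate of $u_i$ vanishes, and so $a(u_i)<0$. It follows that $\beta+2$ is the largest of the finitely many rational numbers
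$$\frac{a(w)+1}{b(w)}\qquad\text{and}\qquad\frac{a(u_i)}{b(u_i)}\quad(b(u_i)>0).$$
Thus $\beta$ is rational.

If $s>\beta$, then $a-tb$ is less than $-1$ at each base point $w$ and negative at each $u_i$. Summing geometric series gives $\Theta(q)=O(q^{-1-\gamma})$ for some $\gamma>0$, uniformly in $q\ge2$. So the sum over $v$ converges.

If $s<\beta$, then by (9) some term of $\Theta(q)$ is at least $q^{-1}$. The sum of $q_v^{-1}$ over the places split in $k'$ diverges, which completes the proof. ∎

## 6. Proof of Theorem A

The invariant $\alpha$ is unchanged on passing to a subgroup of finite index [15, §4]. For a finite direct product it is the maximum over the factors, since zeta functions multiply.

A simply connected semisimple $k$-group is a product of restrictions of scalars of absolutely almost simple, simply connected groups. So $\Gamma$ is commensurable with the product of the corresponding arithmetic groups, and its congruence kernel is the product of theirs. Finite factors have $\alpha=0$. We may therefore assume that $G$ is absolutely almost simple and that $\Gamma$ is infinite. We show that
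$$\alpha(\Gamma)=\beta .$$

By [15, Theorem 3.3 and Proposition 4.6], the CSP gives a subgroup $\Delta\le\Gamma$ of finite index with
$$\zeta_\Delta(s)=\zeta_{G(\mathbb C)}(s)^{[k:\mathbb Q]}\prod_{v\notin\Sigma}\zeta_{\Delta_v}(s).$$
Here $\Delta_v$ is open in $K_v$, and equals $K_v$ for almost all $v$. By Theorem B and Proposition 6, this product diverges for $0\le s<\beta$. For $s>\beta$ it converges once finitely many factors are omitted. It remains to check that each omitted factor converges for $s>\beta$.

The abscissa of $\zeta_{G(\mathbb C)}$ is $2r/(m-r)$ [15, Theorem 5.1]. Taking $w=(1,0)$ in (9) gives $\beta\ge2(r+1)/(m-r)$, which is larger.

For a finite place $v$ and large $i$, the group $\exp(p^i\Lambda_v)$ is a uniform open subgroup of $\Delta_v$. By the orbit method for uniform groups, its zeta function is $\xi_{p^i\Lambda_v}$; this holds for every $p$ [13, §2]. Inequality (4) is valid for any open subring of a profinite Lie ring, so this series converges whenever $\xi_{\Lambda_v}$ does. By Proposition 6, $\alpha(\Delta_v)\le\beta$.

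Hence $\alpha(\Gamma)=\alpha(\Delta)=\beta\in\mathbb Q$. ∎

**Remarks.**

1. By Proposition 6, $\beta$ does not depend on the basis or on the resolution. The same resolution works over every finite extension of $k$, so (9) is unchanged by such extensions. Two groups with the same absolute root system become isomorphic over some number field. So, for absolutely almost simple $G$ and infinite $\Gamma$ with the CSP, $\alpha(\Gamma)$ depends only on that root system. This recovers [3, Theorem 1.1].

2. In type $A_1$, the matrix $\mathcal C(x)$ has rank $2$ for all $x\neq0$. No resolution is needed, and $a=3\ell$, $b=\ell$. Formula (9) gives $\beta=2$, the value found in [15].
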